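\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\ide}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomological automorphic forms and Taylor's formula]
{Multiplicities of cohomological automorphic forms on $\GL_2$ and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

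\begin{abstract}
We give a short proof of Hu's upper bound for spaces of cohomological cusp forms of growing weight on $\GL_2$ over a number field with a complex place, in the stronger form due to Fu. The local estimate, previously obtained from mod $p$ representation theory or from completed enveloping algebras, is deduced from Taylor's formula, polynomial approximation and a triangular linear system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field with $r_1$ real and $r_2$ complex places, and put $r=r_1+2r_2$ and $F_\infty=F\otimes_\Q\R$. Fix a compact open subgroup $K_f\subset\GL_2(\A_f)$ and consider
\[X=\GL_2(F)\backslash\GL_2(\A)/K_fZ_\infty,\]
where $Z_\infty$ is the centre of $\GL_2(F_\infty)$. A \emph{weight} is a family $\bd=(d_v)$ of positive even integers indexed by the infinite places. Write $S_\bd(K_f)$ for the space of cohomological cusp forms of weight $\bd$ on $X$, and set
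\[\Delta(\bd)=\prod_{v\ \mathrm{real}}d_v\prod_{v\ \mathrm{complex}}d_v^2.\]

For totally real $F$, the dimension of $S_\bd(K_f)$ grows like $\Delta(\bd)$, by Shimizu \cite{Shi}. For all other $F$, the main theorem of Hu \cite[Thm.~1.1]{Hu} asserts that in parallel weight $\bd=(d,\dots,d)$,
\begin{equation}\label{eq-Hu}
\dim_\C S_\bd(K_f)\ll_{\epsilon,K_f}d^{r-1/2+\epsilon}.
\end{equation}
The purpose of this paper is to give a simple proof of \eqref{eq-Hu}. The argument yields the following stronger statement, which was first proved by Fu \cite[Thm.~1.2]{Fu}.

\begin{theorem}\label{thm-A}
Assume $r_2\geq1$. Then
\[\dim_\C S_\bd(K_f)\ll_{K_f}\frac{\Delta(\bd)}{\min_v d_v}\]
for all weights $\bd$. In particular, $\dim_\C S_\bd(K_f)\ll_{K_f}d^{r-1}$ for $\bd=(d,\dots,d)$.
\end{theorem}

The successive results are easiest to compare over an imaginary quadratic field. The trivial bound $d^2$ was lowered to $d^2/\ln d$ by Finis, Grunewald and Tirao \cite{FGT}, to $d^{5/3+\epsilon}$ by Marshall \cite{Mar}, to $d^{3/2+\epsilon}$ by Hu, and to $d$ by Fu. Base change shows that the last bound is sharp for suitable $K_f$, see \cite{FGT}.

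\medskip

We recall how the last three bounds were obtained. Each proof starts from the theorem of Calegari and Emerton \cite{CE} that completed homology is a torsion module over an Iwasawa algebra, and the difficulty lies in a local estimate for such modules. Marshall and Hu work in characteristic $p$. Hu uses the classification of the irreducible mod $p$ representations of $\GL_2(\Q_p)$, Morra's description of their structure, and Pa\v{s}k\=unas' theory of their projective envelopes.

Fu works in characteristic zero. For an odd prime $p$ and $\bk=(k_1,\dots,k_r)\in\N^r$, let
\[K_n=\ker\big(\SL_2(\Z_p)\to\SL_2(\Z/p^n)\big),\qquad G=K_1^r,\qquad \Lambda=\Z_p[[G]],\]
\[V_\bk=\bigotimes_{i=1}^r\Sym^{k_i}\Q_p^2,\qquad \theta(\bk)=\frac{\prod_i(k_i+1)}{\min_i(k_i+1)}.\]
The core of his paper is the following estimate (cf.\ \cite[Thms.~1.4--1.6]{Fu}).

\begin{theorem}\label{thm-B}
For each non-zero $\mu\in\Lambda$ there is a constant $C$ such that
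\[\dim_{\Q_p}\ker(\mu\,|\,V_\bk)\leq C\,\theta(\bk)\qquad\text{for all }\bk\in\N^r.\]
\end{theorem}

Fu sends $\mu$ to a completed enveloping algebra by the microlocalisation of \cite{AW13}, and shows that it remains non-zero after specialising the infinitesimal character. This genericity theorem can also be deduced from the faithfulness theorem of Ardakov and Wadsley \cite{AW14}. A compactness argument makes the non-vanishing uniform in $\bk$, and a count with the Poincar\'e--Birkhoff--Witt filtration finishes the proof. Zehavi \cite{Ze} has recently carried out a version of this argument for symplectic groups, also relying on \cite{AW14}.

We keep Fu's outline, a uniform non-vanishing statement followed by a count, but prove both steps by hand and without enveloping algebras. View $V_\bk$ as a space of polynomials in $x_1,\dots,x_r$. By Taylor's formula, $\mu$ acts as a differential operator $\sum_\alpha c_\alpha(\bk)\partial^\alpha$ whose coefficients are moments of the measure $\mu$. The main observation is that \emph{an element of $G$ is determined by where it sends the generic point $(x_1,\dots,x_r)$}. Consequently, the characteristic function of any coset of $K_n^r$ is congruent mod $p$ to a polynomial in the image of that point. Integrating one such polynomial shows, for all $\bk$ at once, that the $c_\alpha(\bk)$ cannot all be small (Proposition \ref{prop-nonvanishing}). This replaces both the genericity theorem and the compactness argument. After rescaling, the operator is therefore non-zero mod $p$ and of bounded order mod $p$, and its kernel is bounded as for a linear differential equation (Lemma \ref{lem-count}).

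I have not found this proof of Theorem \ref{thm-B} in the literature, but its ingredients are classical. Lemma \ref{lem-approx} is a form of Kaplansky's Weierstrass theorem \cite{Ka}, and we include its standard proof (cf.\ \cite[\S43]{Sch}). Formula \eqref{eq-Taylor} is an explicit instance of the Beilinson--Bernstein realisation by differential operators, whose $p$-adic form underlies \cite{AW13}. The use of generic points for $p$-adic differential equations goes back to Dwork, and in one variable Lemma \ref{lem-count} is akin to the division theorems of \cite{Ga}.

To pass from Theorem \ref{thm-B} to Theorem \ref{thm-A} we compare ranks of matrices, following Guerrero S\'anchez and Souza \cite{GS}. This avoids completed homology and its spectral sequence. The results quoted without proof are Theorems \ref{thm-LH} and \ref{thm-level}, the Borel--Serre finiteness theorem and the Eichler--Shimura isomorphism. They are background to all three earlier proofs, and none of them estimates growth in the weight. Hu's auxiliary theorem on mod $p$ representations \cite[Thm.~1.2]{Hu} is neither used nor reproved.

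\subsubsection*{Notation}
The prime $p$ is always odd, $\N$ contains $0$, and $G_n=K_n^r$. For $\alpha,\beta\in\N^r$ we use the multi-index symbols $|\alpha|$, $\alpha!$, $x^\alpha$, $\partial^\alpha$. We write $\alpha\leq\beta$ if $\alpha_i\leq\beta_i$ for all $i$, and $\alpha\preceq\beta$ for the lexicographic order. The latter is a total order which refines $\leq$ and is compatible with addition.

\section{Iwasawa algebras}

\subsection{Measures}
An element $\mu\in\Lambda$ is the same as a finitely additive $\Z_p$-valued function on the compact open subsets of $G$. A continuous map $\varphi$ from $G$ to a $p$-adic Banach space has an integral $\int\varphi\,d\mu$, the limit of its Riemann sums, and
\begin{equation}\label{eq-integral}
\Big|\int\varphi\,d\mu\Big|\leq\sup_{g\in G}|\varphi(g)|.
\end{equation}
On a finite-dimensional continuous $\Q_p$-representation $V$ of $G$, the algebra $\Lambda$ acts by $\mu f=\int gf\,d\mu(g)$.

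\subsection{Ranks}
The following facts are due to Lazard \cite{La} and Harris \cite[Thm.~1.10]{Ha} respectively; see also \cite[\S2]{CE}.

\begin{theorem}\label{thm-LH}
(i) $\Lambda$ is a left and right Noetherian domain. Hence it has a skew field of fractions $\cD$, and any finite subset of $\cD$ has a common denominator on either side.

(ii) If $M$ is a finitely generated right $\Lambda$-module, then
\[\lim_{n\to\infty}\frac{\dim_{\Q_p}M\otimes_\Lambda\Q_p[G/G_n]}{[G:G_n]}=\dim_\cD M\otimes_\Lambda\cD.\]
\end{theorem}

Let $A$ be an $s\times t$ matrix over $\Lambda$. Denote by $\rho(A)$ its rank over $\cD$ and, for $V$ as above, by $\rk(A\,|\,V)$ the rank of the $\Q_p$-linear map $A:V^t\to V^s$.

\begin{lemma}\label{lem-rank}
(i) $\rk(A\,|\,\Q_p[G/G_n])/[G:G_n]$ tends to $\rho(A)$ as $n\to\infty$.

(ii) There is a non-zero $\mu\in\Lambda$ such that, for every $V$,
\[\rk(A\,|\,V)\geq\rho(A)\big(\dim V-\dim\ker(\mu\,|\,V)\big).\]
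\end{lemma}

\begin{proof}
(i) Apply Theorem \ref{thm-LH}(ii) to $M=\Lambda^s/A\Lambda^t$.

(ii) We may assume $\rho=\rho(A)>0$. Choose matrices $P,Q$ over $\cD$ such that $PAQ$ is the identity matrix $I_\rho$, and non-zero $a,b\in\Lambda$ such that $aP$ and $Qb$ have entries in $\Lambda$. Then $(aP)A(Qb)=ab\,I_\rho$, so $\mu=ab$ has the required property.
\end{proof}

\section{Key computation}

This section proves Theorem \ref{thm-B}. It uses nothing from the previous section beyond the definition of the integral.

\subsection{Preparation}
The Gauss valuation of a polynomial in $\Q_p[x_1,\dots,x_r]$ is the least $p$-adic valuation of its coefficients. Let $L$ be the completion of the field $\Q_p(x_1,\dots,x_r)$ for this valuation. We denote the valuation by $v_p$, put $|\cdot|=p^{-v_p(\cdot)}$, and let $\cO$ be the ring of integers of $L$. The maximal ideal of $\cO$ is $p\cO$.

The derivations $\partial_i=\partial/\partial x_i$ satisfy $|\partial_if|\leq|f|$ for polynomials, hence for rational functions by the quotient rule. They therefore extend to commuting derivations of $L$ which preserve $\cO$ and $p\cO$.

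\begin{lemma}\label{lem-approx}
Let $\Omega\subset L$ be compact and let $U$ be open and closed in $\Omega$. There is a polynomial $P\in L[z]$ such that $P(z)-\ide_U(z)\in p\cO$ for all $z\in\Omega$.
\end{lemma}

\begin{proof}
The set $U$ is the intersection of $\Omega$ with a finite disjoint union of discs. By additivity and a translation, we may assume $U=\{z\in\Omega:|z|\leq\varepsilon\}$ with $\varepsilon>0$. Cover $\Omega\setminus U$ by finitely many discs $D_j=\{|z-z_j|\leq\varepsilon\}$, where $\varepsilon<|z_1|\leq\dots\leq|z_h|$, and consider
\[P(z)=\prod_{j=1}^h(1-z/z_j)^{n_j}.\]
On $U$ we have $|P-1|<1$ for any exponents $n_j\in\N$. On $D_j$ we have $|z|=|z_j|$, so
\[|1-z/z_l|\leq\begin{cases}|z_j/z_l|&\text{if }l<j,\\ \varepsilon/|z_j|<1&\text{if }l=j,\\ 1&\text{if }l>j.\end{cases}\]
Thus $|P|<1$ on $D_j$ as soon as $n_j$ is large in terms of $n_1,\dots,n_{j-1}$. Choose the exponents in turn.
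\end{proof}

\subsection{Taylor expansion}
Let $B=\{\beta\in\N^r:\beta\leq\bk\}$. By dehomogenising binary forms, we identify $V_\bk$ with the $\Q_p$-subspace of $L$ spanned by the monomials $x^\beta$, $\beta\in B$. For $g=(g_1,\dots,g_r)\in G$, put
\[j_i(g)=a+cx_i,\qquad u_i(g)=\frac{b+dx_i}{a+cx_i}-x_i,\qquad\text{where }g_i=\begin{pmatrix}a&b\\c&d\end{pmatrix}.\]
These are continuous functions $G\to L$. As $g_i\equiv1\pmod p$, they satisfy
\begin{equation}\label{eq-congruence}
j_i(g)\in1+p\cO,\qquad u_i(g)\in p\cO.
\end{equation}
With $j=(j_1,\dots,j_r)$ and $u=(u_1,\dots,u_r)$, the action of $g$ on $f\in V_\bk$ is
\[gf=j(g)^\bk f\big(x+u(g)\big)=\sum_{\alpha\in\N^r}\frac{j(g)^\bk u(g)^\alpha}{\alpha!}\,\partial^\alpha f.\]
The sum is finite, since $\partial^\alpha f=0$ for $\alpha\notin B$. Integrating against $\mu\in\Lambda$ gives
\begin{equation}\label{eq-Taylor}
\mu f=\sum_{\alpha\in\N^r}c_\alpha(\bk)\,\partial^\alpha f,\qquad c_\alpha(\bk):=\frac1{\alpha!}\int j^\bk u^\alpha\,d\mu\in L.
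\end{equation}
We have $v_p(\alpha!)\leq|\alpha|/(p-1)\leq|\alpha|/2$. Hence, by \eqref{eq-integral} and \eqref{eq-congruence},
\begin{equation}\label{eq-decay}
v_p(c_\alpha(\bk))\geq|\alpha|/2\qquad\text{for all }\alpha,\bk\in\N^r.
\end{equation}

\begin{proposition}\label{prop-nonvanishing}
Assume $\mu\notin p\Lambda$. There is an integer $m\geq0$ such that
\[\min_{\alpha\in\N^r}v_p(c_\alpha(\bk))\leq m\qquad\text{for all }\bk\in\N^r.\]
\end{proposition}

\begin{proof}
By assumption, $\mu(U)\in\Z_p^\times$ for some coset $U=U_1\times\dots\times U_r$ of some $G_n$.

The element $u_i(g)$ depends only on $g_i$. Conversely, it determines the rational function $(b+dx_i)/(a+cx_i)$, hence $g_i$ up to sign, hence $g_i$ because $-1\notin K_1$. So $u_i$ is a continuous injection of the compact group $K_1$ into $L$, and therefore a homeomorphism onto its image. Lemma \ref{lem-approx} provides $P_i\in L[z]$ with $P_i(u_i(g))\equiv\ide_{U_i}(g_i)\pmod{p\cO}$ for all $g\in G$.

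Write $\prod_iP_i(z_i)=\sum_\alpha\lambda_\alpha z^\alpha$, and choose $m\geq0$ with $p^m\lambda_\alpha\in\cO$ for all $\alpha$. Nothing so far depends on $\bk$. For every $\bk$ we have $j^\bk\equiv1$, so $j^\bk\prod_iP_i(u_i)\equiv\ide_U\pmod{p\cO}$ on $G$. By \eqref{eq-integral},
\[\sum_\alpha\alpha!\,\lambda_\alpha\,c_\alpha(\bk)=\int j^\bk\prod_iP_i(u_i)\,d\mu\equiv\mu(U)\not\equiv0\pmod{p\cO}.\]
Thus the $c_\alpha(\bk)$ do not all lie in $p^{m+1}\cO$.
\end{proof}

\subsection{Counting solutions}

\begin{lemma}\label{lem-count}
Let $(e_\alpha)_{\alpha\in\N^r}$ be a family in $\cO$ and let $\nu\in\N^r$. Assume that $e_\nu\in\cO^\times$ and that $e_\alpha\in p\cO$ for all $\alpha\succ\nu$. Then the space
\[N=\Big\{f\in V_\bk:\sum_\alpha e_\alpha\partial^\alpha f=0\Big\}\]
satisfies $\dim_{\Q_p}N\leq|\nu|\,\theta(\bk)$.
\end{lemma}

\begin{proof}
For $f\in V_\bk$, put $J(f)=(\partial^\gamma f)_{\gamma\in B}\in L^B$. The matrix $(\partial^\gamma x^\beta)_{\gamma,\beta\in B}$ is triangular for $\preceq$, with diagonal entries $\beta!\neq0$. So $J$ induces an $L$-linear isomorphism $L\otimes_{\Q_p}V_\bk\cong L^B$, and the $L$-span of $J(N)$ has dimension $\dim_{\Q_p}N$.

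We now find linear equations for $J(N)$. Let $B'=\{\beta\in B:\beta\geq\nu\}$. For $\beta\in B'$ and $f\in N$, apply $\partial^{\beta-\nu}$ to the equation defining $N$. Leibniz's rule gives
\[\sum_\alpha\ \sum_{\delta\leq\beta-\nu}\binom{\beta-\nu}{\delta}\,\partial^{\beta-\nu-\delta}(e_\alpha)\,\partial^{\alpha+\delta}f=0.\]
Collect the terms according to $\gamma=\alpha+\delta$, and drop those with $\gamma\notin B$, which vanish. We obtain
\[\sum_{\gamma\in B}M_{\beta\gamma}\,\partial^\gamma f=0\qquad(\beta\in B'),\]
with coefficients $M_{\beta\gamma}\in\cO$ independent of $f$.

Since the derivations preserve $p\cO$, only the terms with $\alpha\preceq\nu$ contribute to $M_{\beta\gamma}$ mod $p$. For these terms $\alpha+\delta\preceq\beta$, with equality only if $\alpha=\nu$ and $\delta=\beta-\nu$. Hence
\[M_{\beta\beta}\equiv e_\nu,\qquad M_{\beta\gamma}\equiv0\quad\text{for }\gamma\succ\beta\pmod{p\cO}.\]
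The square submatrix $(M_{\beta\gamma})_{\beta,\gamma\in B'}$ is thus triangular mod $p$ with non-zero diagonal, and its determinant is a unit. So $M$ has rank $|B'|$ over $L$, and $\dim_{\Q_p}N\leq|B|-|B'|$. Finally, each $\beta\in B\setminus B'$ has $\beta_i<\nu_i$ for some $i$, whence
\[|B|-|B'|\leq\sum_{i=1}^r\nu_i\prod_{l\neq i}(k_l+1)\leq|\nu|\,\theta(\bk).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Dividing by a power of $p$, we may assume $\mu\notin p\Lambda$. Let $m$ be given by Proposition \ref{prop-nonvanishing}. For a given $\bk$, put
\[s=\min_\alpha v_p(c_\alpha(\bk))\leq m,\qquad e_\alpha=p^{-s}c_\alpha(\bk)\in\cO.\]
At least one $e_\alpha$ is a unit, and by \eqref{eq-decay} this can only happen when $|\alpha|\leq2m$. Let $\nu$ be the lexicographically largest index for which $e_\nu$ is a unit. By \eqref{eq-Taylor} and Lemma \ref{lem-count},
\[\dim_{\Q_p}\ker(\mu\,|\,V_\bk)\leq2m\,\theta(\bk).\qedhere\]
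\end{proof}

\section{Application}

From now on $r_2\geq1$. Let $\sigma_1,\dots,\sigma_r$ be the embeddings of $F$ into $\C$. For $\bk\in\N^r$, let $W_\bk=\bigotimes_i\Sym^{k_i}\C^2$, with $\SL_2(F)$ acting on the $i$-th factor through $\sigma_i$.

The hypothesis on $F$ is used only through the following statement about trivial coefficients.

\begin{theorem}\label{thm-level}
Let $\Gamma\subset\SL_2(\cO_F)$ be a congruence subgroup, and let $\Gamma_n$ be the subgroup of its elements congruent to $1$ mod $p^n$. For every $q\geq0$,
\[\dim_\Q H^q(\Gamma_n,\Q)=o([\Gamma:\Gamma_n])\qquad(n\to\infty).\]
\end{theorem}

This is a weak form of \cite[Thm.~3.4]{CE} for the group $\mathrm{Res}_{F/\Q}\SL_2$, whose group of real points has no discrete series. As explained in the proof given there, the weak form already follows from the limit multiplicity theorems of DeGeorge--Wallach, Savin and Rohlfs--Speh.

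\begin{theorem}\label{thm-global}
For every congruence subgroup $\Gamma\subset\SL_2(F)$ and every $q\geq0$,
\[\dim_\C H^q(\Gamma,W_\bk)\ll_\Gamma\theta(\bk)\qquad(\bk\in\N^r).\]
\end{theorem}

\begin{proof}
Choose an odd prime $p$ which is totally split in $F$, and a field embedding $\Q_p\hookrightarrow\C$. The $\sigma_i$ then become the $r$ embeddings of $F$ into $\Q_p$, and we use them to embed $\SL_2(F)$ in $\SL_2(\Q_p)^r$. In characteristic zero, restriction to a subgroup of finite index is injective on cohomology. We may therefore assume that $\Gamma$ is torsion-free and contained in $\SL_2(\cO_F)\cap G$. Then $W_\bk\cong V_\bk\otimes_{\Q_p}\C$ as $\Gamma$-modules, and $\Gamma_n=\Gamma\cap G_n$.

By \cite[\S11.1]{BS}, the trivial $\Gamma$-module $\Z$ has a finite resolution by free $\Z[\Gamma]$-modules of finite ranks $t_0,t_1,\dots$. Hence there are matrices $A_q$ over $\Z[\Gamma]\subset\Lambda$ such that $H^*(\Gamma,V)$ is computed by
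\[0\longrightarrow V^{t_0}\xrightarrow{A_0}V^{t_1}\xrightarrow{A_1}V^{t_2}\longrightarrow\cdots\]
for every $\Gamma$-module $V$. Put $A_{-1}=0$. If $V$ is a finite-dimensional continuous $\Q_p$-representation of $G$, we get
\begin{equation}\label{eq-cohomology}
\dim H^q(\Gamma,V)=t_q\dim V-\rk(A_q\,|\,V)-\rk(A_{q-1}\,|\,V).
\end{equation}

First take $V=\Q_p[G/G_n]$. As a $\Gamma$-module, it is a sum of $[G:G_n]/[\Gamma:\Gamma_n]$ copies of $\Q_p[\Gamma/\Gamma_n]$. By Shapiro's lemma and Theorem \ref{thm-level}, the left side of \eqref{eq-cohomology} is $o([G:G_n])$. Dividing by $[G:G_n]$ and applying Lemma \ref{lem-rank}(i), we find
\begin{equation}\label{eq-acyclic}
t_q=\rho(A_q)+\rho(A_{q-1}).
\end{equation}

Next take $V=V_\bk$. For $A\in\{A_q,A_{q-1}\}$, Lemma \ref{lem-rank}(ii) and Theorem \ref{thm-B} give a constant $C_A$, independent of $\bk$, with
\[\rk(A\,|\,V_\bk)\geq\rho(A)\dim V_\bk-C_A\,\theta(\bk).\]
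Substitute this in \eqref{eq-cohomology}. The multiples of $\dim V_\bk$ cancel by \eqref{eq-acyclic}, leaving
\[\dim_\C H^q(\Gamma,W_\bk)=\dim_{\Q_p}H^q(\Gamma,V_\bk)\leq(C_{A_q}+C_{A_{q-1}})\,\theta(\bk).\qedhere\]
\end{proof}

\begin{remark}
Theorem \ref{thm-global} also contains the more general form \cite[Thm.~6.1]{Hu} of Hu's bound, which concerns the homology in every degree of the adelic locally symmetric spaces of $\SL_2$. By strong approximation these homology groups are of the form $H_q(\Gamma,W_\bk)$. They are dual to $H^q(\Gamma,W_\bk)$ because $W_\bk$ is self-dual, and $\theta(\bk)\leq(1+\max_ik_i)^{r-1}$.
\end{remark}

It remains to return to $\GL_2$. We normalise weights as in \cite{Mar,Fu}: the weight $\bd$ corresponds to $W_\bk$, where $k_i=d_v-2$ if $\sigma_i$ induces a real place $v$, and $k_i=d_v/2-1$ if it induces a complex place $v$. Then
\begin{equation}\label{eq-weights}
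\theta(\bk)\leq\frac{2\Delta(\bd)}{\min_vd_v}.
\end{equation}
The same inequality holds with the other common convention, in which $k_i=d_v-2$ at all places.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The set $\GL_2(F)\backslash\GL_2(\A_f)/K_f$ is finite. Moreover, $Z_\infty\SL_2(F_\infty)$ has finitely many cosets in $\GL_2(F_\infty)$, each of which meets $\GL_2(F)$. So $\SL_2(F_\infty)$ has finitely many orbits on $X$, with representatives $g_1,\dots,g_h\in\GL_2(\A_f)$. Put $\Gamma^{(l)}=\SL_2(F)\cap g_lK_fg_l^{-1}$. These are congruence subgroups which do not depend on $\bd$.

A cusp form on $X$ is determined by its pull-backs to the spaces $\Gamma^{(l)}\backslash\SL_2(F_\infty)$. The Eichler--Shimura isomorphism (\cite[\S3]{Har}, \cite[\S2.1]{Mar}) embeds the space of cohomological cusp forms of weight $\bd$ for $\Gamma^{(l)}$ into $H^{r_1+r_2}(\Gamma^{(l)},W_\bk)$. Therefore
\[\dim_\C S_\bd(K_f)\leq\sum_{l=1}^h\dim_\C H^{r_1+r_2}(\Gamma^{(l)},W_\bk),\]
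and Theorem \ref{thm-global} together with \eqref{eq-weights} gives the first assertion. In parallel weight $\Delta(\bd)=d^r$, which gives the second assertion and, a fortiori, \eqref{eq-Hu}.
\end{proof}

\end{document}
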